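\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\ua}{\underline a}
\newcommand{\ue}{\underline e}
\newcommand{\ux}{\underline x}
\newcommand{\uz}{\underline z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\QE}{\mathsf{QE}}

\title{Backward Reachability for Relational Artifact Systems\\ via Finite Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calvanese, Ghilardi, Gianola, Montali and Rivkin proved that backward
reachability, with data quantifiers eliminated in a model completion, is an
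effective and partially correct procedure for the parameterized safety of
relational artifact systems. We give a simpler proof under the same
hypotheses. It rests on one lemma: a configuration can reach a state formula in
$n$ steps iff it can do so after all but boundedly many of its array entries
are discarded. An array with finitely many entries is a tuple of variables, so
the hypotheses on the database theory then apply directly. The proof needs
neither a calculus of symbolic preimages nor a separate decision procedure for
$\exists\forall$-formulae.
\end{abstract}

\section{Introduction}

Artifact systems model processes that consult a read-only database (DB) while
updating a working memory. Their verification is parameterized: a property must
hold whatever the DB contains. One line of research obtains decidability by
restricting the model~\cite{DHPV,BST,DLV}. Another, opened by Calvanese,
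Ghilardi, Gianola, Montali and Rivkin~\cite{source}, treats \emph{Relational
Artifact Systems} (RASs) as array-based systems~\cite{GR} and explores them
backward from the undesired states. A DB theory need not eliminate quantifiers,
so the data variables that arise during the search are eliminated in its model
completion. The main theorem of~\cite{source} (Theorem~4.2, there and here)
says that this search can be carried out and that its answers are right.

The known proof is syntactic. It computes preimages by substitution in an
auxiliary class of formulae, normalizes them so that quantifier elimination can
reach the data variables, and decides a class of $\exists\forall$-formulae by
instantiation. The later treatments that we know of also build on symbolic
preimages. They include the journal version~\cite{MSCS} and the extension to
universal guards~\cite{RAB}, which works with covers~\cite{GM} and extensions
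of models.

Our \emph{first contribution} is to replace these three syntactic steps by one
semantic fact, Lemma~\ref{lem:cutoff}: once the parameters of its transitions
are fixed, an execution is unaffected by the array entries that it does not
name. This reduces preimages, satisfiability tests and whole runs, all in the
same way, to finitely many formulae without arrays.

Our \emph{second contribution} is the resulting proof of the theorem, including
termination on unsafe inputs. It is given in full in Appendix~\ref{app:proof}
and relies on no external result.

The ingredients have a history. The use of model completions is the idea
of~\cite{source}. Shrinking a structure to the witnesses of its existential
quantifiers goes back to Bernays and Sch\"onfinkel~\cite{BS}. It appears
in~\cite[Lemma~D.3]{source}, as does the reading of array entries as variables.
Finite instances of parameterized systems are used to find invariants
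in~\cite{PRZ,CGR} and to compute abstract successors in~\cite{AHH}.
Monotonicity of transitions underlies well-structured systems~\cite{ACJT}.
Describing an extension-closed property by a disjunction over small
substructures is standard in the study of preservation theorems~\cite{ADG}.
What we add is to apply the shrinking argument to executions, where it is an
equivalence, and to observe that the remaining machinery can then be dropped.

\section{Preliminaries}

We work in multi-sorted first-order logic with equality, $\top$ and $\bot$.
Sorts are interpreted as nonempty sets, and $\ux$ denotes a tuple. A
\emph{constraint} is a conjunction of literals. An \emph{existential} formula
consists of existential quantifiers followed by a quantifier-free
\emph{matrix}. We tacitly move existential quantifiers out of conjunctions and
disjunctions.

A \emph{case-defined function} $F$ over a theory $T$ is given by terms
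$t_1,\dots,t_m$ and quantifier-free conditions $\kappa_1,\dots,\kappa_m$,
exactly one of which holds under each assignment in a model of $T$. Its value
is that of the corresponding term. An atom $A$ containing $F$ abbreviates the
quantifier-free formula $\bigvee_l(\kappa_l\wedge A[t_l/F])$. For a unary
function variable $a$, we write $a[y]$ for its value at $y$, and
$a=\lambda y.F$ for $\forall y\,(a[y]=F)$.

\section{Read-only Database Schemas}

The definitions and hypotheses in this section and the next are those
of~\cite{source}.

\begin{definition}
A \emph{DB schema} $\langle\Sigma,T\rangle$ consists of a finite signature
$\Sigma$ of constants and unary functions, and a universal $\Sigma$-theory $T$.
The sorts are divided into \emph{id sorts} and \emph{value sorts}. A \emph{DB
instance} is a model of $T$ whose id sorts are finite.
\end{definition}

We never use the restriction on the symbols of $\Sigma$. Hence the extended
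schemas of~\cite{source}, which have relation symbols, are covered too. The
standing hypothesis is~\cite[Assumption~3.4]{source}:

\begin{assumption}\label{ass}
(i) Satisfiability of constraints in models of $T$ is decidable.
(ii) A constraint satisfiable in a model of $T$ is satisfiable in a DB
instance.
(iii) $T$ has a \emph{model completion}, that is, a $\Sigma$-theory
$T^*\supseteq T$ with effective quantifier elimination such that a constraint
satisfiable in a model of $T$ is satisfiable in a model of $T^*$.
\end{assumption}

\begin{remark}\label{rem:ex}
For an existential $\Sigma$-formula, satisfiability in a model of $T$, in a DB
instance and in a model of $T^*$ are equivalent and decidable. Indeed, the
matrix can be written as a disjunction of constraints, and DB instances and
models of $T^*$ are models of $T$.
\end{remark}

\section{Relational Artifact Systems}

\noindent\textbf{The Model.}
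Add to $\Sigma$ finitely many \emph{artifact sorts}, which carry only equality.
Their elements are called \emph{indices}, and the sorts of $\Sigma$ are called
\emph{basic}. The working memory consists of finitely many individual variables
$\ux$ of basic sorts and finitely many \emph{arrays} $\ua$. An array is a
function variable from an artifact sort to a basic sort. Thus \emph{the only
terms of artifact sort are variables}. \emph{Initial}, \emph{state} and
\emph{transition formulae} have, respectively, the forms
\begin{gather*}
 \textstyle\bigwedge_i x_i=c_i\;\wedge\;\bigwedge_j a_j=\lambda y.d_j,
 \qquad\qquad \exists\ue\;\theta(\ue,\ux,\ua),\\
 \textstyle\exists\uz\,\bigl(\gamma(\uz,\ux,\ua)\wedge
   \bigwedge_i x_i'=F_i(\uz,\ux,\ua)\wedge
   \bigwedge_j a_j'=\lambda y.G_j(y,\uz,\ux,\ua)\bigr).
\end{gather*}
Here $c_i,d_j$ are constants, the $\ue$ have artifact sorts, and the
\emph{parameters} $\uz$ are individual variables of any sorts. The formula
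$\theta$ and the \emph{guard} $\gamma$ are quantifier-free, and the
\emph{updates} $F_i,G_j$ are case-defined functions. State formulae are closed
under finite disjunctions.

\begin{definition}
A \emph{RAS} consists of a DB schema, artifact sorts and a working memory as
above, an initial formula $\iota$, and a finite disjunction $\tau$ of
transition formulae.
\end{definition}

An \emph{index set} $I$ provides a nonempty, possibly infinite set for each
artifact sort. A \emph{configuration over} a model $\cM$ of $T$ is a triple
$s=(\cM,I,\alpha)$, where $\alpha$ assigns values to $\ux,\ua$. A formula is
\emph{satisfiable over} $\cM$ if it holds in some configuration over $\cM$, and
\emph{$T$-satisfiable} if it is satisfiable over some model of $T$. A \emph{run
of length $n$} is a sequence of configurations $s_0,\dots,s_n$, all with the
same $\cM$ and $I$, whose consecutive pairs satisfy $\tau$.

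\medskip
\noindent\textbf{Safety and Backward Search.}
Fix a state formula $\upsilon$. A run is \emph{bad} if $s_0\models\iota$ and
$s_n\models\upsilon$. The RAS is \emph{safe} if it has no bad run over a DB
instance. Put
\[
 \Pre(\phi):=\exists\ux'\,\exists\ua'\,
   \bigl(\tau(\ux,\ua,\ux',\ua')\wedge\phi(\ux',\ua')\bigr).
\]
The iterate $\Pre^n(\phi)$ holds in $s$ iff some run of length $n$ leads from
$s$ to a configuration satisfying $\phi$. \emph{Backward search} is the
following algorithm.
\begin{center}
\begin{tabular}{rl}
\hline
1 & $\phi\leftarrow\upsilon$;\quad $B\leftarrow\bot$\\
2 & \textbf{while} $\phi\wedge\neg B$ is $T$-satisfiable \textbf{do}\\
3 & \qquad\textbf{if} $\iota\wedge\phi$ is $T$-satisfiable
     \textbf{then return} \textsf{unsafe}\\
4 & \qquad$B\leftarrow\phi\vee B$\\
5 & \qquad$\phi\leftarrow\Pre(\phi)$\\
6 & \qquad$\phi\leftarrow\QE(T^*,\phi)$\\
  & \textbf{return} $(\textsf{safe},B)$\\
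\hline
\end{tabular}
\end{center}
The subprocedure in Line~6 receives the preimage of a state formula. It must
return a state formula equivalent to that preimage over all models of $T^*$.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, the following hold for every RAS and every state
formula $\upsilon$.
\begin{enumerate}
\item[(a)] \emph{Effectiveness.} There is a computable subprocedure for Line~6,
and the tests in Lines~2 and~3 are decidable.
\item[(b)] \emph{Partial correctness.} Whichever subprocedure is used in
Line~6, any answer returned by backward search is correct. Moreover, the search
terminates if the RAS is unsafe.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof sketch (full proof in Appendix~\ref{app:proof})]
The truth of $\Pre^n(\phi)$ is determined on index sets of bounded size, and on
each of these it is an existential $\Sigma$-formula. Eliminating quantifiers on
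each index set gives Line~6. Applying Remark~\ref{rem:ex} on each index set
decides the tests, and shows that bad runs of a given length exist over DB
instances iff they exist over models of $T^*$. Over the latter Line~6 is exact,
so the search cannot stop before it has traced back a shortest bad run.
\end{proof}

\begin{example}
Let $T$ be empty and let $f:S\to U$ be the only unary function of $\Sigma$. In
models of $T^*$, $f$ is surjective. Take
$\tau=\exists e\,\exists d\,(f(d)=a[e]\wedge x'=x\wedge a'=\lambda y.f(d))$ and
$\phi=\exists i\,(a[i]=x)$. On the index set $\{1,2\}$ the array is a pair of
variables $a_1,a_2$, and $\Pre(\phi)$ reads
\[
 \exists x',a_1',a_2'\Bigl((a_1'=x'\vee a_2'=x')\wedge\bigvee_{p=1,2}\exists d\,
 \bigl(f(d)=a_p\wedge x'=x\wedge a_1'=f(d)\wedge a_2'=f(d)\bigr)\Bigr).
\]
Modulo $T^*$ this is $a_1=x\vee a_2=x$. So this index set contributes the
disjunct $\exists e_1,e_2\,(e_1\neq e_2\wedge(a[e_1]=x\vee a[e_2]=x))$ to the
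output of Line~6.\hfill$\triangleleft$
\end{example}

\begin{remark}
The proof in~\cite[Appendices~C and~D]{source} has the following parts, none of
which is needed as a separate step here.
\begin{enumerate}
\item[(i)] Lemma~D.1 closes a class of extended state formulae under preimages,
by substituting $\lambda$-terms and $\beta$-reducing. We leave $\Pre(\phi)$ as
it is defined.
\item[(ii)] Lemma~D.2 separates index literals from data literals and moves the
data quantifiers inward. On a fixed finite index set there are no index
literals.
\item[(iii)] Lemma~D.3 decides $\exists\forall$-formulae by guessing a partition
of the existential variables, instantiating the universal ones, and rebuilding
a model. We keep only the shrinking idea behind it, and try all small index
sets.
\item[(iv)] Runs are moved between DB instances and models of $T^*$ by
rewriting them, through (i), into the class of (iii). For us, runs and tests
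are instances of one statement.
\item[(v)] The answer \textsf{safe} is justified by showing that $B$ would
remain stable if the loop went on. For us, it follows from the argument that
gives termination on unsafe inputs.
\end{enumerate}
\end{remark}

\section{Conclusion}

Effectiveness and partial correctness of backward search for RASs follow from
the fact that executions commute with discarding unnamed indices. The gain is
in the proof and not in running time: our Line~6 enumerates index sets, and a
tool will do better with the substitutions of~\cite{source}, to which
Theorem~\ref{thm:main}(b) applies equally. The termination criteria
of~\cite{source}, and its sufficient conditions for Assumption~\ref{ass}, are
separate results that we have neither used nor reproved.

\appendix
\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}

\noindent\textbf{Finite Instances.}
On a finite index set $J$, an array $a$ is a tuple of individual variables
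$a_p$, one for each index $p$ of its source sort. Given a formula
$\chi(\ux,\ua)$, let $\chi^J$ be $\chi$ written out on $J$: quantifiers over
indices become finite conjunctions and disjunctions, equalities between indices
become $\top$ or $\bot$, $a[p]$ becomes $a_p$, and a quantifier $\exists a'$
becomes the block of all $\exists a'_p$. Then $\chi^J$ is a first-order
$\Sigma$-formula and, by the definition of truth,
\begin{equation}\label{eq:ground}
 (\cM,J,\alpha)\models\chi\quad\text{iff}\quad\cM,\alpha\models\chi^J .
\end{equation}
Call an index set \emph{$k$-small} if it has at most $k$ indices of each sort.
Up to renaming there are finitely many of these. Let $\cJ_k$ contain one copy
of each.

\medskip
\noindent\textbf{Restrictions.}
For $s=(\cM,I,\alpha)$ and an index set $J\subseteq I$, let $s|J$ be obtained by
restricting the arrays to $J$, keeping $\cM$ and the values of $\ux$. A
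quantifier-free formula or a case-defined function reads the arrays only at the
values of its index variables. Therefore
\begin{equation}\label{eq:local}
 \text{if these values lie in $J$, it has the same value in $s$ and in $s|J$.}
\end{equation}

\begin{lemma}\label{lem:cutoff}
From a state formula $\phi$ and $n\geq0$ one can compute $k$ such that, for
every configuration $s=(\cM,I,\alpha)$,
\[
 s\models\Pre^n(\phi)\quad\text{iff}\quad
 s|J\models\Pre^n(\phi)\ \text{ for some $k$-small }J\subseteq I.
\]
\end{lemma}

\begin{proof}
Let $k=1+q+nr$, where $\phi$ has $q$ quantified variables and each disjunct of
$\tau$ has at most $r$ parameters. A \emph{script} is a sequence of $n$
disjuncts of $\tau$, each with values for its parameters, together with values
for the quantified variables of $\phi$. Updates are total functions, so applying
those of a script in turn, ignoring the guards, determines configurations
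$s=s_0,s_1,\dots,s_n$. The script \emph{succeeds on $s$} if each guard holds
when its turn comes and the matrix of $\phi$ holds in $s_n$. Thus
$s\models\Pre^n(\phi)$ iff some script succeeds on $s$.

Suppose that $J\subseteq I$ contains all indices named by a script. By
\eqref{eq:local} for the updates, with $y$ ranging over $J$, the script started
from $s|J$ produces $s_0|J,\dots,s_n|J$. By \eqref{eq:local} for the guards and
the matrix of $\phi$, it therefore succeeds on $s|J$ iff it succeeds on $s$.

In particular, a script that succeeds on some $s|J$ succeeds on $s$.
Conversely, given a script that succeeds on $s$, let $J$ consist of the at most
$q+nr$ indices that it names, plus one index of each sort.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:main}.} \emph{Under Assumption~\ref{ass},
every step of backward search is computable, its answers are correct, and it
terminates on unsafe inputs.}

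\begin{proof}
\emph{Step 1: Line 6.}
Let $\psi=\Pre(\phi)$ with $\phi$ a state formula, and take $k$ from the lemma
for $n=1$. For $J\in\cJ_k$, compute a quantifier-free $\Sigma$-formula $\rho_J$
equivalent to $\psi^J$ modulo $T^*$. With a variable $e_p$ for each $p\in J$,
return the state formula
\[
 \bigvee_{J\in\cJ_k}\exists(e_p)_{p\in J}\,
 \Bigl(\bigwedge_{p\neq p'}e_p\neq e_{p'}\;\wedge\;
 \rho_J\bigl[a[e_p]/a_p\bigr]\Bigr).
\]
Here $p,p'$ range over indices of the same sort, and every $a_p$ is replaced by
$a[e_p]$. Over a model of $T^*$, by \eqref{eq:ground}, the disjunct for $J$
says that $\psi$ holds in the restriction to some copy of $J$. By the lemma,
the disjunction is equivalent to $\psi$.

\medskip
\emph{Step 2: satisfiability.}
Let $\chi=\beta\wedge\Pre^n(\phi)$, where $\phi$ is a state formula and $\beta$
is either $\iota$ or the negation of a state formula. We claim that
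\emph{satisfiability of $\chi$ over a model of $T$, over a DB instance and over
a model of $T^*$ are equivalent and decidable}.

All quantifiers of $\beta$ are universal and range over indices, so by
\eqref{eq:local} $\beta$ passes from a configuration to its restrictions. Take
$k$ from the lemma. If $\chi$ holds in a configuration, it then holds in a
$k$-small restriction. By \eqref{eq:ground}, for every model $\cM$ of $T$,
\[
 \chi\text{ is satisfiable over }\cM\quad\text{iff}\quad
 \bigvee_{J\in\cJ_k}\chi^J\text{ is satisfiable in }\cM .
\]
The $\Sigma$-formula on the right is computable and independent of $\cM$. It is
existential, since it is built from quantifier-free formulae by $\wedge$,
$\vee$ and $\exists$. Remark~\ref{rem:ex} now gives the claim. The case $n=0$
covers Lines~2 and~3, which completes (a).

\medskip
\emph{Step 3: the answers.}
Put $\phi_0=\upsilon$ and $\phi_{n+1}=\QE(T^*,\Pre(\phi_n))$. In round
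$n=0,1,\dots$, Line~2 tests $\phi_n\wedge\neg\bigvee_{j<n}\phi_j$ and Line~3
tests $\iota\wedge\phi_n$. Transitions do not change $\cM$, so by induction
$\phi_n$ is equivalent to $\Pre^n(\upsilon)$ over models of $T^*$. Step~2,
applied to $\iota\wedge\phi_n$ and to $\iota\wedge\Pre^n(\upsilon)$, shows that
the following are equivalent:
\begin{enumerate}
\item[(i)] $\iota\wedge\phi_n$ is $T$-satisfiable;
\item[(ii)] there is a bad run of length $n$ over a model of $T^*$;
\item[(iii)] there is a bad run of length $n$ over a DB instance.
\end{enumerate}
Hence the answer \textsf{unsafe} is always correct.

Conversely, let the RAS be unsafe. Let $m$ be the least number satisfying
(i)--(iii), and let $s_0,\dots,s_m$ be a bad run over a model of $T^*$. For
$n\leq m$, the configuration $s_{m-n}$ satisfies $\phi_n$. It satisfies no
$\phi_j$ with $j<n$, as that would give a bad run of length $m-n+j<m$. So the
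test in Line~2 succeeds in rounds $0,\dots,m$, and the search returns
\textsf{unsafe} in round $m$. In particular, \textsf{safe} is returned only if
the RAS is safe. This proves (b).
\end{proof}

\begin{remark}
The choice of subprocedure does not affect termination. If two choices produce
$\phi_n$ and $\tilde\phi_n$, these formulae are equivalent over models of
$T^*$. By Step~2, applied to $\neg\tilde\phi_n\wedge\phi_n$ and to
$\neg\phi_n\wedge\tilde\phi_n$, they are equivalent over models of $T$. So the
search with our Line~6 stops in the same round, and with the same verdict, as
that of~\cite{source}, or else both diverge.
\end{remark}

\end{document}
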